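# Extension Domains for Functions of Finite Energy on P.C.F. Fractals and the Sierpinski Carpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the domains from which every function of finite energy can be extended, in all p.c.f. self-similar sets with a regular harmonic structure and in a class of planar fractals that contains the Sierpinski carpet. A domain has a bounded extension operator if and only if effective resistance measured inside the domain is comparable to effective resistance in the whole fractal. Nothing is assumed about the boundary, and the norm of the operator is bounded by a power of the comparison constant.

## 1. Introduction

Let $\Omega$ be a domain (a nonempty connected open set) in a fractal $K$ with energy $\mathcal E$. Two points of $\Omega$ have an effective resistance $R(x,y)$ in $K$, and a larger one $R_\Omega(x,y)$ when the current is confined to $\Omega$. If functions of finite energy on $\Omega$ extend to $K$ with comparable energy, then

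$$R_\Omega(x,y)\le \Lambda R(x,y)\qquad\text{for all }x,y\in\Omega \tag{1.1}$$

for some constant $\Lambda$. We prove the converse for every domain in the Sierpinski gasket, in any other p.c.f. fractal with a regular harmonic structure, and in the Sierpinski carpet.

Guo, Kogan, Qiu and Strichartz [GKQS] solved the extension problem for the part of the gasket above a horizontal line. They found that the obstruction in that family is the failure of (1.1), noted the resemblance to the theorem of Jones [J], and asked about other domains and other fractals. Murugan [Mu] proved the analog of Jones' theorem, that uniform domains are extension domains, in all spaces with sub-Gaussian heat kernel bounds. His condition is only sufficient, but it also yields local estimates that we do not consider. Traces on self-similar subsets are studied in [HK], and the metric $R_\Omega$ for domains with graph-directed boundary in [GQ].

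The Euclidean counterpart of (1.1) is the Morrey embedding of $W^{1,p}(\Omega)$ for $p>n$. Koskela [Ko] showed that it implies extension for all exponents larger than $p$. Extension at the exponent $p$ itself follows from a Poincaré inequality and a measure density condition on $\Omega$, also in metric spaces; see [GIZ]. That argument uses the theorem of Keith and Zhong [KZ], and so needs a gradient that is a function with respect to a doubling measure. On fractals, energy measures are typically singular. Harmonic coordinates supply such a gradient on the standard gasket, but no comparable structure exists on the Vicsek set or on the higher-dimensional gaskets [KM].

In Section 2, we state the main theorem. Condition (1.1) easily controls the cost of extending across the holes of any one size, and the difficulty is to sum over all sizes. In Section 3, we do this for p.c.f. fractals, adapting the method of Culiuc and Treil [CT] for the matrix-weighted Carleson embedding theorem. The harmonic structure is allowed to be degenerate.

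The carpet is infinitely ramified and needs a different proof. In Section 4, we use planarity to show that the energy measure of a two-point potential is doubling. In Section 5, we deduce that (1.1) improves itself: it survives when conductances are damped exponentially in the number of nearby holes. The extension theorem follows from this.

Background on resistance forms can be found in [Ki1] and [Ki3]. Our first proof depends on finite ramification and our second on planarity. We do not know whether the theorem holds for every local resistance form with a doubling metric. In particular, carpets that do not embed in the plane are not covered.

## 2. The Extension Problem

Throughout, $(\mathcal E,\mathcal F)$ is a strongly local resistance form on $K$. We write $\mathcal E(u)=\mathcal E(u,u)$ and

$$R(x,y)=\sup\{|u(x)-u(y)|^2:\mathcal E(u)\le1\}.$$

We assume that $(K,R)$ is compact, connected and doubling, and normalize its diameter to be $1$. All balls and distances refer to $R$. The letters $C,c$ denote positive constants depending only on $(K,\mathcal E)$.

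We use the following standard facts [FOT], [Ki3]. A sequence in $\mathcal F$ with bounded energies that is bounded at one point has a uniformly convergent subsequence, and $\mathcal E$ is lower semicontinuous under uniform convergence. The energy measures $\Gamma(u,v)$ and $\Gamma(u)=\Gamma(u,u)$, normalized by $\Gamma(u)(K)=\mathcal E(u)$, obey the product and chain rules. The measure $\Gamma(u)$ does not charge the level sets of $u$, and so has no atoms. If $u\in\mathcal F$ vanishes on the boundary of an open set $V$, then

$$u1_V\in\mathcal F,\qquad \Gamma(u1_V,v)=1_V\Gamma(u,v). \tag{2.1}$$

For a domain $\Omega$, let $\mathcal F_\Omega$ consist of the functions on $\Omega$ that agree locally with elements of $\mathcal F$ and satisfy $\mathcal E_\Omega(u):=\Gamma(u)(\Omega)<\infty$. Define

$$R_\Omega(x,y)=\sup\{|u(x)-u(y)|^2:\mathcal E_\Omega(u)\le1\},\qquad \Lambda=\sup_{x\ne y}\frac{R_\Omega(x,y)}{R(x,y)}\in[1,\infty].$$

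**Definition 2.1.** $K$ is of *type A* if it is a connected p.c.f. self-similar set and $\mathcal E$ comes from a regular harmonic structure. It is of *type B* if it is homeomorphic to a subset of the plane and there is $L\ge1$ such that, for every ball $B(z,r)$,

$$\text{distinct points }x,y\notin B(z,r)\text{ are joined by an arc in }B(x,LR(x,y))\setminus B(z,r/L). \tag{2.2}$$

The standard Sierpinski carpet with its usual energy is of type B. Its resistance metric is comparable to a power of the Euclidean metric [BB], and (2.2) expresses the fact that it is linearly connected and annularly linearly connected [Ma].

**Theorem 2.2.** *Let $K$ be of type A or B, and let $\Omega$ be any domain in $K$. The following are equivalent.*

*(a) Every $u\in\mathcal F_\Omega$ is the restriction of a function in $\mathcal F$.*

*(b) There are a linear operator $T:\mathcal F_\Omega\to\mathcal F$ and a constant $M$ such that $Tu|_\Omega=u$ and $\mathcal E(Tu)\le M\mathcal E_\Omega(u)$.*

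*(c) $\Lambda<\infty$.*

*(d) Every $u\in\mathcal F_\Omega$ is Hölder continuous of order $1/2$ with respect to $R$.*

*The least possible $M$ satisfies $\Lambda\le M\le C\Lambda^C$.*

On the gasket, for example, all functions of finite energy on $\Omega$ extend exactly when they are all Hölder continuous of order $\log(5/3)/\log4$ in the Euclidean metric.

We begin with two lemmas that use only the standing assumptions. For $p\ne q$, the *dipole* $h_{pq}$ is the function of least energy with $h_{pq}(p)=1$ and $h_{pq}(q)=0$. It takes values in $[0,1]$ and satisfies

$$\mathcal E(h_{pq},v)=\frac{v(p)-v(q)}{R(p,q)}\qquad(v\in\mathcal F). \tag{2.3}$$

**Lemma 2.3.** *For every ball $B(z,r)$ there is $\varphi\in\mathcal F$ with $0\le\varphi\le1$, equal to $1$ on $B(z,r)$ and to $0$ off $B(z,2r)$, such that*

$$\Gamma(\varphi)\le4\sum_{(p,q)}1_{\{\operatorname{dist}(\cdot,\{p,q\})\ge r/32\}}\,\Gamma(h_{pq}). \tag{2.4}$$

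*The sum is over at most $C$ pairs, each with $R(p,q)\ge r/2$. In particular $\mathcal E(\varphi)\le C/r$.*

*Proof.* Cover $B(z,r)$ by at most $C$ balls $B(p,r/32)$ centered in it. Cover the shell $\{3r/2\le R(z,\cdot)\le2r\}$ in the same way by balls $B(q,r/32)$. Let $\psi_{pq}$ be $2h_{pq}-\frac12$ truncated to $[0,1]$. Since $\mathcal E(h_{pq})\le2/r$, it equals $1$ on $B(p,r/32)$ and $0$ on $B(q,r/32)$. Take $\varphi=1_{B(z,2r)}\max_p\min_q\psi_{pq}$ and use (2.1). If the shell is empty, take $\varphi=1$. $\Box$

We call this function the *cutoff* for $B(z,r)$.

**Lemma 2.4.** *There is a constant $C_0\ge 8$ with the following properties. Let $u\in\mathcal F_\Omega$, and let $x,y\in\Omega$ with $R(x,y)\le r$. If $\Lambda<\infty$ and $\lambda=C_0\Lambda$, then*

$$|u(x)-u(y)|^2\le4\Lambda R(x,y)\,\Gamma(u)(\Omega\cap B(x,\lambda r)). \tag{2.5}$$

*For an arbitrary domain, if $B(x,C_0r)\subset\Omega$, then $R_\Omega(x,y)\le4R(x,y)$.*

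*Proof.* By rescaling and truncating, we may assume $u(x)=0$, $u(y)=1$ and $0\le u\le1$. Let $\varphi$ be the cutoff for $B(x,\lambda r/4)$. Then

$$1\le\Lambda R(x,y)\mathcal E_\Omega(\varphi u)\le\Lambda R(x,y)\Big(2\Gamma(u)(\Omega\cap B(x,\lambda r))+\frac{C}{\lambda r}\Big).$$

For large $C_0$ the last term contributes at most $1/2$, which gives (2.5). For the second assertion take $\lambda=C_0$. Then $\varphi u$ belongs to $\mathcal F$, so the same computation applies with $1$ in place of $\Lambda$. $\Box$

Since $\Omega$ is connected, the second assertion shows that $R_\Omega$ is locally bounded. It follows, on multiplying by cutoffs, that $\mathcal F_\Omega$ modulo constants is complete. So $\mathcal E_\Omega$ is a resistance form and $R_\Omega$ is a metric.

In Theorem 2.2, the implications (b)$\Rightarrow$(a)$\Rightarrow$(d) and the bound $\Lambda\le M$ are immediate. The implication (d)$\Rightarrow$(c) is the uniform boundedness principle, applied to the functionals $u\mapsto(u(x)-u(y))/R(x,y)^{1/2}$.

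From now on we assume $\Lambda<\infty$, and we write $X\lesssim Y$ for $X\le C\Lambda^CY$. The extension of least energy depends linearly on $u$, so it remains to prove that

$$\text{every }u\in\mathcal F_\Omega\text{ has an extension }v\in\mathcal F\text{ with }\mathcal E(v)\lesssim\mathcal E_\Omega(u). \tag{2.6}$$

This is done in Theorems 3.5 and 5.3. We first note a geometric consequence, analogous to the Euclidean condition in [BK].

**Corollary 2.5.** *Let $K$ be of type A or B. Suppose there is a constant $A$ such that any $x,y\in\Omega$ are joined by a chain $x=x_0,\dots,x_n=y$ with $B(x_j,C_0R(x_j,x_{j+1}))\subset\Omega$ and $\sum_jR(x_j,x_{j+1})\le AR(x,y)$. Then $\Omega$ has a bounded extension operator.*

*Proof.* Lemma 2.4 and the triangle inequality for $R_\Omega$ give $\Lambda\le4A$. $\Box$

## 3. P.C.F. Self-Similar Sets

We start with a lemma in linear algebra. The auxiliary parameter and the polynomial extrapolation in its proof come from [CT], which builds on [NPTV]. Our hypothesis is weaker than the usual testing condition, because the test vector may be chosen freely.

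Consider a finite rooted tree, and write $J\succeq I$ if $J$ is $I$ or a descendant of $I$. Suppose each node $I$ is assigned a subspace $\mathcal H_I$ of a Hilbert space $\mathcal H$, with $\dim\mathcal H_I\le d$. Assume that the subspaces at the leaves are mutually orthogonal, and that for every other node, $\mathcal H_I$ is contained in the sum of the subspaces at its children. Let $f_I$ denote the orthogonal projection of $f\in\mathcal H$ on $\mathcal H_I$.

**Lemma 3.1.** *Let $H_I$ be nonnegative symmetric operators on $\mathcal H_I$, and let $\kappa\ge1$. Suppose that for every $I$ and every $x\in\mathcal H_I$ there is $f\in\mathcal H$ with $f_I=x$ and*

$$|f|^2+\sum_{J\succeq I}\langle H_Jf_J,f_J\rangle\le\kappa|x|^2. \tag{3.1}$$

*Then $\sum_I\langle H_If_I,f_I\rangle\le C(d)\kappa^{2d}|f|^2$ for all $f\in\mathcal H$.*

*Proof.* Given positive definite operators $Z_J$ at the children $J$ of $I$, let $\widetilde Z_I$ be the compression of $\bigoplus_JZ_J$ to $\mathcal H_I$. For $\xi\in\mathcal H_I$,

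$$2\langle\xi,f_I\rangle-\langle\widetilde Z_I\xi,\xi\rangle=\sum_J\big(2\langle\xi_J,f_J\rangle-\langle Z_J\xi_J,\xi_J\rangle\big)\le\sum_J\langle Z_J^{-1}f_J,f_J\rangle. \tag{3.2}$$

At a leaf we put $\widetilde Z_I=1$ and read the right side as $|f_I|^2$.

Starting from the leaves, define $A_I=H_I+\widetilde U_I^{-1}$ and $U_I=A_I^{-1}$. By induction $A_I\ge1$. Using (3.2) with $Z=U$ and $\xi=\widetilde U_I^{-1}f_I$, and inducting again, we see that $\langle A_If_I,f_I\rangle$ is at most the left side of (3.1). Hence $\kappa^{-1}\le U_I\le1$.

Put $G_I=\widetilde U_I-U_I\ge0$ and $W_I(s)=1+s(1-U_I)$. Then $W_I(s)=\widetilde W_I(s)+sG_I$. For $s>0$, apply (3.2) with $Z=W(s)$ and $\xi=W_I(s)^{-1}f_I$ to get

$$\langle W_I(s)^{-1}f_I,f_I\rangle+s\,|G_I^{1/2}W_I(s)^{-1}f_I|^2\le\sum_J\langle W_J(s)^{-1}f_J,f_J\rangle.$$

Summing over the tree gives

$$s\sum_I|G_I^{1/2}W_I(s)^{-1}f_I|^2\le|f|^2. \tag{3.3}$$

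By Cramer's rule, $\det W_I(s)\cdot G_I^{1/2}W_I(s)^{-1}f_I$ is a polynomial in $s$ of degree less than $d$. Its value at $s=-1$ is therefore a fixed linear combination of its values at $s=1,\dots,d$. At those points $\det W_I(s)\le(1+d)^d$, while $W_I(-1)=U_I$ has determinant at least $\kappa^{-d}$. So (3.3) yields

$$\sum_I|G_I^{1/2}A_If_I|^2\le C(d)\kappa^{2d}|f|^2.$$

Finally, $A_IG_IA_I=H_I\widetilde U_IH_I+H_I\ge H_I$. $\Box$

Now let $K$ be of type A, with contractions $F_1,\dots,F_N$, boundary $V_0$ and resistance factors $r_i$. Put $\theta=\max r_i<1$. For a word $w$, write $K_w=F_wK$, and let $r_w$ be the product of the corresponding factors. Let $V_n=\bigcup_{|w|=n}F_wV_0$. Distinct cells of the same level meet only in their boundaries $F_wV_0$. By [Ki2, Theorem A.1],

$$c\,r_wR(x,y)\le R(F_wx,F_wy)\le r_wR(x,y).$$

Thus $K_w$ has diameter at most $r_w$, and distinct points of $F_wV_1$ are at least $c\,r_w$ apart.

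We reduce the problem to finite networks. Fix a point $x_*\in\Omega\cap\bigcup_nV_n$ and a large $n$, and put

$$S=V_n\cap\Omega,\qquad S_w=S\cap K_w.$$

Our tree consists of the words of length at most $n$. The trace of $\mathcal E$ on $S$ is a network

$$\mathcal A(f)=\min\{\mathcal E(v):v|_S=f\}=\sum_{\{x,y\}\subset S}c_{xy}(f(x)-f(y))^2,$$

with $0\le c_{xy}\le1/R(x,y)$. For $|w|=n$, define a network on $S_w$ by

$$\mathcal B_w(f)=\inf\{\Gamma(u)(\Omega\cap K_w):u\in\mathcal F_\Omega,\ u|_{S_w}=f\}.$$

For shorter words $I$, let $\mathcal B_I$ be the sum of $\mathcal B_w$ over the leaves $w\succeq I$. Write $\mathcal B=\mathcal B_\emptyset$. Then $\mathcal B_I(v)\le\mathcal E(v)$ for $v\in\mathcal F$, and $\mathcal B(u)\le\mathcal E_\Omega(u)$ for $u\in\mathcal F_\Omega$.

Competitors in different $n$-cells can be glued, since these cells meet in $\Omega$ only at points of $S$. Hence

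$$|f(x)-f(y)|^2\le\Lambda R(x,y)\mathcal B(f)\qquad(x,y\in S). \tag{3.4}$$

Our aim is to prove $\mathcal A\lesssim\mathcal B$, uniformly in $n$. Note that if $g$ vanishes off $S_I$ and on $S\cap F_IV_0$, then $\mathcal B(g)=\mathcal B_I(g)$.

**Lemma 3.2.** *There is an integer $m$ with $1\le m\le C\log(2\Lambda)$ and the following property. Let $I(w)$ be the initial segment of $w$ of length $\max(|w|-m,0)$. Then for every function $f$ on $S_{I(w)}$,*

$$|f(x)-f(y)|^2\le4\Lambda R(x,y)\mathcal B_{I(w)}(f)\qquad(x,y\in S_w). \tag{3.5}$$

*Proof.* Write $I=I(w)$. If $I=\emptyset$, use (3.4). Otherwise $R(x,y)\le\theta^mr_I$. We may assume $f(x)=0$, $f(y)=1$ and $0\le f\le1$.

Let $\varphi$ be the cutoff for $B(x,c\,r_I)$, with $c$ so small that $\varphi$ is nonzero at no more than one point of $F_IV_0$. If there is such a point and it lies in $S$, let $\alpha$ be the value of $f$ there. Otherwise let $\alpha=0$. Put $g=\varphi(f-\alpha)$ on $S_I$ and $g=0$ elsewhere. Then

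$$\mathcal B(g)=\mathcal B_I(g)\le2\mathcal B_I(f)+C/r_I.$$

Choose $m$ so that $\Lambda\theta^m$ is below a small constant. Then $g(y)-g(x)=1$, and (3.4) gives $1\le2\Lambda R(x,y)\mathcal B_I(f)+\frac12$. $\Box$

Observe that $N^m\lesssim1$ and $r_{I(w)}\lesssim r_w$. We take $n>m$. Assign each pair $\{x,y\}\subset S$ to one word $w$, of maximal length $|w|\le n$, such that $x,y\in K_w$.

**Lemma 3.3.** *The sum of $c_{xy}$ over the pairs assigned to $w$ is $\lesssim1/r_w$.*

*Proof.* We first show that for every word $J$,

$$\sum\{c_{xy}:x\in S_J\setminus F_JV_0,\ y\in S\setminus S_J\}\lesssim1/r_J. \tag{3.6}$$

Let $p\in F_JV_0\setminus S$. Take the cutoff $\varphi$ for $B(p,c\,r_J)$, where $c$ is so small that $\varphi$ vanishes at the other points of $F_JV_0$. Then $\mathcal B(\varphi1_{S_J})\le C/r_J$. By (3.4), if $\delta$ is a small constant multiple of $1/\Lambda$, the ball $B(p,\delta r_J)$ cannot meet both $S_J$ and $S\setminus S_J$.

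Let $\varphi_p$ be the cutoff for $B(p,\delta r_J/2)$. Let $\Pi_0$ be the set of $p\in F_JV_0\setminus S$ for which $B(p,\delta r_J)$ misses $S_J$, and let $\Pi_1$ be the rest of $F_JV_0\setminus S$. The functions

$$v^+=1-\sum_{p\in\Pi_0}\varphi_p,\qquad v^-=\sum_{p\in\Pi_1}\varphi_p$$

have energy $\lesssim1/r_J$. Moreover $v^+=1$ on $S_J$, $v^-=0$ on $S\setminus S_J$, and $v^+=v^-$ on $F_JV_0\setminus S$.

In the level $n$ network on $V_n$, split each vertex of $S\cap F_JV_0$ in two. One copy carries the edges of the cells in $K_J$, and the other carries the remaining edges. This does not change the conductances in (3.6), because $c_{xy}$ is the current into $y$ when $x$ has potential $1$ and the rest of $S$ is grounded. On the split network, the function equal to $v^+$ inside $K_J$ and to $v^-$ outside is well defined. Its energy is at most $\mathcal E(v^+)+\mathcal E(v^-)$ and at least the left side of (3.6). This proves (3.6).

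Now consider a pair assigned to $w$. If both points lie in $F_wV_1$, as they do when $|w|=n$, then $c_{xy}\le C/r_w$, and there are at most $C$ such pairs. Any other pair is counted in (3.6) for a child $J$ of $w$. $\Box$

Let $Q_I(f)$ be the sum of $c_{xy}(f(x)-f(y))^2$ over the pairs assigned to words $w$ with $I(w)=I$. Then $\mathcal A=\sum_IQ_I$. By Lemmas 3.2 and 3.3,

$$Q_I(f)\lesssim\mathcal B_I(f),\qquad Q_I(f)\lesssim r_I^{-1}\max_{S_I}|f|^2. \tag{3.7}$$

Put $T_I=S_I\cap(F_IV_0\cup\{x_*\})$. The network $(S,\mathcal B)$ is connected by (3.4), so every component of $(S_I,\mathcal B_I)$ meets $T_I$. Hence there is a unique function $h_If$ on $S_I$ that agrees with $f$ on $T_I$ and minimizes $\mathcal B_I$. At a leaf, $h_If=f$.

**Lemma 3.4.** *For every $I_0$ and every $f$ on $S_{I_0}$,*

$$\sum_{I\succeq I_0}Q_I(f-h_If)\lesssim\mathcal B_{I_0}(f). \tag{3.8}$$

*Proof.* For $J\succeq I_0$ with $|J|<n$, let $e_J=h_{J'}f-h_Jf$ on $S_{J'}$ for each child $J'$ of $J$, and let $e_J=0$ off $S_J$. This function vanishes on $T_J$. By orthogonality,

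$$\mathcal B(e_J)=\sum_{J'}\mathcal B_{J'}(h_{J'}f)-\mathcal B_J(h_Jf),$$

so $\sum_J\mathcal B(e_J)\le\mathcal B_{I_0}(f)$. Also $\max|e_J|^2\le\Lambda r_J\mathcal B(e_J)$ by (3.4).

At any $x\in S_I$, the value $(f-h_If)(x)$ is the sum of $e_J(x)$ along a descending chain of cells that contain $x$ and start at $I$. By (3.7) and the Cauchy–Schwarz inequality,

$$Q_I(f-h_If)\lesssim\sum_{J\succeq I,\ |J|<n}\theta^{(|J|-|I|)/2}\mathcal B(e_J).$$

Now sum over $I$. $\Box$

**Theorem 3.5.** *If $K$ is of type A, then (2.6) holds.*

*Proof.* Let $\mathcal H$ be the orthogonal sum, over the leaves $w$, of the spaces of functions on $S_w$ with norm $\mathcal B_w^{1/2}$, modulo null functions. A function $f$ on $S_I$ defines a vector $[f]\in\mathcal H$ with $|[f]|^2=\mathcal B_I(f)$. Let $\mathcal H_I$ consist of the vectors $[h_If]$.

These subspaces satisfy the assumptions of Lemma 3.1 with $d=\#V_0+1$. For $J\succeq I$ and $f$ on $S_I$, the projection of $[f]$ on $\mathcal H_J$ is $[h_Jf]$. By (3.7), we may define $H_I$ by $\langle H_I[h],[h]\rangle=Q_I(h)$.

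We verify (3.1) with $\kappa\lesssim1$. Let $h=h_Ih$ be given. If $|I|>n-m$, then $Q_J=0$ for all $J\succeq I$, and we take $f=h$.

Otherwise, for each $w\succeq I$ with $|w|=|I|+m$ and $S_w\neq\emptyset$, let $v_w\in\mathcal F$ be the function of least energy that agrees with $h$ on $T_w$. By (3.5),

$$\mathcal E(v_w)\le\sum_{\{x,y\}\subset T_w}\frac{|h(x)-h(y)|^2}{R(x,y)}\lesssim\mathcal B_I(h).$$

Define $f=v_w$ on $S_w$. This is consistent on overlaps, and $h_If=h$. Also

$$\mathcal B_I(f)\le\sum_w\mathcal E(v_w)\lesssim\mathcal B_I(h).$$

If $J$ is a strict descendant of $I$, every pair counted in $Q_J$ lies in one of these sets $S_w$. Together with (3.7), this gives

$$\sum_{J\succeq I}Q_J(f)\le Q_I(f)+\sum_w\mathcal A(v_w|_S)\lesssim\mathcal B_I(h).$$

By (3.8), the same bound holds for $\sum_{J\succeq I}Q_J(h_Jf)$. This is (3.1).

Lemma 3.1 and (3.8) now give, for every $f$ on $S$,

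$$\mathcal A(f)\le2\sum_IQ_I(h_If)+2\sum_IQ_I(f-h_If)\lesssim\mathcal B(f).$$

So for $u\in\mathcal F_\Omega$ and each large $n$, there is $v_n\in\mathcal F$ that agrees with $u$ on $V_n\cap\Omega$ and has $\mathcal E(v_n)\lesssim\mathcal E_\Omega(u)$. A uniform limit of a subsequence is the required extension. $\Box$

## 4. Dipoles on Planar Fractals

For the rest of the paper $K$ is of type B. By (2.2) it is locally arcwise connected. We write $\operatorname{osc}(u,X)$ for the oscillation of $u$ on $X$.

The proof of the next theorem rests on the non-planarity of the complete bipartite graph $K_{3,3}$. This way of excluding degenerate harmonic functions goes back to Tutte [T]. Related level set arguments are used for unique continuation on planar graphs in [BCG].

**Theorem 4.1.** *There is $C_1$ such that every dipole $h=h_{pq}$ satisfies*

$$\operatorname{osc}(h,B(z,2s))\le C\operatorname{osc}(h,B(z,s)),\qquad\Gamma(h)(B(z,2s))\le C\,\Gamma(h)(B(z,s)) \tag{4.1}$$

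*whenever $\operatorname{dist}(z,\{p,q\})\ge C_1s$.*

We need to be able to avoid two small balls at once.

**Lemma 4.2.** *Let $\eta_0=1/(64L^3)$. Suppose $R(z,y)\le3s$, and both $z$ and $y$ are at distance at least $s/8$ from each of two points $a,b$. Then some path from $z$ to $y$ in $B(z,4Ls)$ avoids $B(a,\eta_0s)\cup B(b,\eta_0s)$.*

*Proof.* Put $s_1=s/(8L)$ and $s_2=s_1/(8L)$. By (2.2), there is an arc from $z$ to $y$ in $B(z,3Ls)\setminus B(a,s_1)$. It suffices if $R(a,b)\le s_1/2$, or if it misses $B(b,s_2)$.

Otherwise, use (2.2) to replace the part between its first and last points at distance $s_2$ from $b$. The new part lies in $B(b,3Ls_2)\setminus B(b,s_2/L)$, and so stays at distance at least $s_1/8$ from $a$. $\Box$

*Proof of Theorem 4.1.* The sets $\{h>t\}$ are connected. Indeed, for $0\le t<1$, suppose a component $V$ did not contain $p$. By (2.1) and (2.3) we would have

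$$\mathcal E((h-t)1_V)=\mathcal E(h,(h-t)1_V)=0,$$

which is impossible. Each set $\{h\ge t\}$ is a nested intersection of the closures of such sets, so it is connected too. The same holds for sublevel sets.

Subtract a constant so that $h(z)=0$, and let $\tau=\sup_{B(z,s)}|h|$. Put $\sigma=\eta_0s/3$. Let $\delta>0$ be a small constant, fixed in Step 2. Cover the closed ball $U$ with center $z$ and radius $4Ls$ by $n_0\le C$ balls of radius $\delta s$. Everything below takes place in $B(z,5Ls)$, which we may assume contains neither pole.

Suppose that $|h(y_0)|>4^{n_0+2}\tau$ for some $y_0\in B(z,2s)$. By symmetry assume $h(y_0)>0$. We derive a contradiction in four steps.

*Step 1: choice of a level.* The intervals $[M/2,M]$ with $M=4^{-j}h(y_0)$, $1\le j\le n_0+1$, are disjoint. Choose one that does not contain the supremum of $|h|$ over any of the $n_0$ balls. Put

$$X=\{x\in U:|h(x)|=M/2\},\qquad D=\{|h|<M\},\qquad P^\pm=\{\pm h\ge M\}.$$

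The set $X$ is compact and nonempty, and it misses $B(z,s)$. Every point of $X$ is within $2\delta s$ of a point where $|h|>M$.

*Step 2: small bridges.* Call an arc a *bridge* if it joins $P^+$ to $P^-$ and its interior (the arc without its endpoints) lies in $D$. We claim that each $x\in X$ is joined, within $D\cap B(x,\sigma)$, to the interior of a bridge contained in $B(x,\sigma)$.

By Step 1 and (2.2), there is an arc in $B(x,2L\delta s)$ from $x$ to a point $x'$ with $|h(x')|=M$, which lies in $D$ except for $x'$. Say $h(x')=M$; the other case is symmetric.

Let $\varphi$ be the cutoff for $B(x,\sigma/2)$, and let $V$ be the component of $\{h<M\}\cap\{\varphi>0\}$ containing $x$. By (2.1), $w=(M-h)\varphi1_V$ belongs to $\mathcal F$. The product rule and (2.3) give

$$\mathcal E(w)=\int_V(M-h)^2\,d\Gamma(\varphi)-\mathcal E(h,w\varphi)=\int_V(M-h)^2\,d\Gamma(\varphi).$$

If $h>-M$ on $V$, then $\mathcal E(w)\le CM^2/\sigma$. Since $w(x)\ge M/2$ and $w(x')=0$, this implies

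$$M^2/4\le2L\delta s\cdot CM^2/\sigma,$$

which is false once $\delta$ is small. So $V$ contains an arc from $x$ to $P^-$, which we stop at its first point in $P^-$. The union of the two arcs contains the desired bridge.

By local connectedness, a bridge that serves for $x$ also serves for nearby points, with $2\sigma$ in place of $\sigma$. So finitely many of these bridges serve for all of $X$. Among them choose a maximal family $\mathcal T$ with pairwise disjoint interiors. Then every $x\in X$ is joined within $D\cap B(x,2\sigma)$ to a member of $\mathcal T$. No member contains $z$.

*Step 3: at most two bridges are accessible.* Call a member of $\mathcal T$ *accessible* if some arc in $D$ from $z$ ends on it and meets no member of $\mathcal T$ earlier. Suppose three members are accessible, by arcs ending at $t_1,t_2,t_3$.

Remove a short final piece from each of the three arcs, and let $Z$ be the union of what remains. Then $P^+$, $P^-$ and $Z$ are disjoint continua. Each $t_j$ is joined to $P^+$ and $P^-$ by the two halves of its bridge, and to $Z$ by the removed piece. These nine arcs have disjoint interiors, which avoid the three continua.

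Enlarge the continua to small disjoint connected open subsets of the plane, and join the three incoming arcs by a tree inside each. We obtain a planar graph with a $K_{3,3}$ minor, which is impossible.

*Step 4: conclusion.* The accessible members therefore lie in $B(a,\sigma)\cup B(b,\sigma)$ for some $a,b\in X$. The connected set $\{h>M\}$ contains $y_0$ and $p$, so it contains points at every distance from $z$ between $2s$ and $3s$. One of these points, $y$, is at distance at least $s/8$ from both $a$ and $b$.

By Lemma 4.2, there is a path $\gamma$ in $U$ from $z$ to $y$ that avoids $B(a,3\sigma)\cup B(b,3\sigma)$. Follow it to its first point $x\in X$, and then continue within $D\cap B(x,2\sigma)$ to a member of $\mathcal T$. The first member met on this route is accessible, and it is met within distance $2\sigma$ of $\gamma$. This contradicts the choice of $\gamma$, and proves the first inequality in (4.1).

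For the second, let $\varphi$ be the cutoff for $B(z,2s)$. As in Step 2, $\mathcal E(h\varphi)=\int h^2\,d\Gamma(\varphi)$. Iterating the first inequality, with a larger $C_1$, and then using (2.5) for the domain $K$, we obtain

$$\Gamma(h)(B(z,2s))\le\frac Cs\operatorname{osc}(h,B(z,4s))^2\le\frac Cs\operatorname{osc}(h,B(z,s/C_0))^2\le C\,\Gamma(h)(B(z,s)).\qquad\Box$$

## 5. Extending Functions on Planar Fractals

Recall that $\lambda=C_0\Lambda$. For integers $j,k\ge0$ define

$$Y_j=\{z:2^{-j}\le\operatorname{dist}(z,\Omega)<2^{-j+1}\},$$

$$a_j(x)=\exp\big(-2^j\operatorname{dist}(x,Y_j)/\lambda\big),\qquad N_k=\sum_{j>k}a_j,$$

with $a_j=0$ if $Y_j$ is empty. Thus $N_k(x)$ is a smoothed count of the scales below $2^{-k}$ at which $\Omega$ has a hole near $x$. The function $a_j$ is Lipschitz with constant $2^j/\lambda$, and $N_k:K\to[0,\infty]$ is lower semicontinuous.

**Lemma 5.1.** *If $\varphi$ is the cutoff for a ball of radius $r$, and $r\le2^{-k}<2r$, then $\int N_k\,d\Gamma(\varphi)\lesssim1/r$.*

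*Proof.* Consider one term in (2.4). Let $\mu=\Gamma(h_{pq})$, so that $\mu(K)\le2/r$, and let $\Sigma=\{\operatorname{dist}(\cdot,\{p,q\})\ge r/32\}$. For $\sigma\ge1$ put

$$E_j(\sigma)=\{x\in\Sigma:\operatorname{dist}(x,Y_j)<\sigma2^{-j}\}.$$

Suppose $\sigma2^{-j}\le c\,r$, with $c$ small. Choose a maximal $2^{-j}$-separated set among the points $y\in Y_j$ with $\operatorname{dist}(y,\Sigma)<\sigma2^{-j}$. The balls $B(y,2\sigma2^{-j})$ cover $E_j(\sigma)$, and their centers are at least $r/64$ from the poles. By Theorem 4.1,

$$\mu(B(y,2\sigma2^{-j}))\le C\sigma^C\mu(B(y,2^{-j-1})).$$

The smaller balls are disjoint and lie in $Y_{j-1}\cup Y_j\cup Y_{j+1}$. So these values of $j$ contribute at most $C\sigma^C\mu(K)$ to $\sum_j\mu(E_j(\sigma))$. There are at most $C+\log_2\sigma$ other values of $j>k$. Hence

$$\sum_{j>k}\mu(E_j(\sigma))\le C\sigma^C/r.$$

Since $a_j\le\sum_{n\ge1}e^{1-n}1_{E_j(n\lambda)}$ on $\Sigma$, the lemma follows. $\Box$

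We use Whitney covers in the following form. Let $0<\eta\le1/20$, let $\rho\ge0$ be $\eta$-Lipschitz on $K$, and let $O=\{\rho>0\}$. Choose a maximal family of disjoint balls $B(z_l,r_l/4)$ with $z_l\in O$ and $r_l=\rho(z_l)$. By doubling, the following hold.

- The balls $B_l=B(z_l,r_l)$ cover $O$.
- The balls $2B_l$ are locally finite in $O$ and have overlap at most $C$. If $2B_l$ meets $2B_m$, then $r_m\le2r_l$.
- The balls $B_l^*=B(z_l,r_l/(2\eta))$ lie in $O$ and have overlap at most $C\eta^{-C}$.

Let $\varphi_l$ be the cutoff for $B_l$. Put $\chi_l=\varphi_l/\sum_m\varphi_m$ on $O$ and $\chi_l=0$ elsewhere. Then $\chi_l\in\mathcal F$ and $\mathcal E(\chi_l)\le C/r_l$. For any numbers $c_l$, the chain rule shows that $v=\sum_lc_l\chi_l$ satisfies

$$d\Gamma(v)\le C\sum_l|c_l-v|^2\,d\Gamma(\varphi_l)\quad\text{on }O, \tag{5.1}$$

where $\Gamma(\varphi_l)$ is carried by $2B_l$.

The next theorem is the self-improvement of (1.1), and plays the role that [KZ] plays in Euclidean space. Its proof combines a Whitney truncation, in the spirit of [KZ], with Widman's hole-filling argument [W].

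**Theorem 5.2.** *There is $\varepsilon\in(0,1)$ with $1/\varepsilon\lesssim1$ and the following property. Let $z\in K$ and $i\ge0$, and put $\omega=\omega_{z,i}=\exp(-2^{i+1}R(z,\cdot)/\lambda)$. Then for all $u\in\mathcal F_\Omega$ and $x,y\in\Omega\cap B(z,10\cdot2^{-i})$,*

$$|u(x)-u(y)|^2\lesssim2^{-i}\int_\Omega\omega\,e^{-\varepsilon N_i}\,d\Gamma(u). \tag{5.2}$$

*Proof.* By the Riesz representation theorem there is $g\in\mathcal F_\Omega$ with

$$\int_\Omega\omega\,d\Gamma(g,u)=u(x)-u(y)\qquad(u\in\mathcal F_\Omega). \tag{5.3}$$

We have $\omega\ge c$ on $B(x,20\lambda2^{-i})$. So (2.5), and (5.3) with $u=g$, give

$$\int_\Omega\omega\,d\Gamma(g)\lesssim2^{-i}. \tag{5.4}$$

For $t\ge0$, let $O_t$ be the open set $\{N_i>t\}$, and put

$$\Phi(t)=\int_{\Omega\cap O_t}\omega\,d\Gamma(g).$$

We show that $\Phi$ decays exponentially.

Fix $t$, and take the Whitney cover of $O_t$ given by

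$$\eta=\frac1{60\lambda},\qquad\rho=\eta\min\big(\operatorname{dist}(\cdot,K\setminus O_t),\,2^{-i-t}\big).$$

Keep only the indices $l$ for which $2B_l$ meets $\Omega$. Choose $x_l\in\Omega\cap2B_l$, and put $v=\sum_lg(x_l)\chi_l$ on $\Omega\cap O_t$. Let $\beta_l=\operatorname{osc}(g,\Omega\cap B(z_l,10r_l))$. Then $|g(x_l)-v|\le\beta_l$ on $\Omega\cap2B_l$.

The weight $\omega$ varies by at most a constant factor on $B_l^*=B(z_l,30\lambda r_l)$. So by (2.5),

$$\frac{\omega(z_l)\beta_l^2}{r_l}\lesssim\int_{\Omega\cap B_l^*}\omega\,d\Gamma(g),\qquad\text{and hence}\qquad\sum_l\frac{\omega(z_l)\beta_l^2}{r_l}\lesssim\Phi(t). \tag{5.5}$$

By (5.1), it follows that

$$\int_{\Omega\cap O_t}\omega\,d\Gamma(v)\lesssim\Phi(t). \tag{5.6}$$

Next we show that little of this energy lies where $N_i$ is much larger than $t$. Given $l$, choose $k$ with $r_l\le2^{-k}<2r_l$. There is a number $t_0\lesssim1$ such that

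$$\sum_{i<j\le k}a_j\le t+t_0\quad\text{on }2B_l.$$

Indeed, if $r_l=\eta2^{-i-t}$, the sum has at most $t+\log_2(60\lambda)$ terms. Otherwise there is a point at distance $60\lambda r_l$ from $z_l$ where $N_i\le t$, and the Lipschitz bounds on the $a_j$ show that the sum is at most $t+C$.

So for $T\ge2t_0$ we have $N_k\ge T/2$ on $2B_l\cap O_{t+T}$. Lemma 5.1 gives $\Gamma(\varphi_l)(O_{t+T})\lesssim1/(Tr_l)$. By (5.1) and (5.5),

$$\int_{\Omega\cap O_{t+T}}\omega\,d\Gamma(v)\lesssim\frac{\Phi(t)}{T}. \tag{5.7}$$

Now apply (5.3) to each function $\chi_l\cdot(g-g(x_l))$ and sum over $l$. The weighted total variations of the resulting measures are summable, by (5.5) and the Cauchy–Schwarz inequality. The functions add up to a function $f$ that equals $g-v$ on $\Omega\cap O_t$ and vanishes elsewhere. Therefore

$$\Phi(t)=\int_{\Omega\cap O_t}\omega\,d\Gamma(g,v)+f(x)-f(y). \tag{5.8}$$

Since $\omega\ge c$ at $x$ and $y$, and $r_l\le2^{-i-t}$, (5.5) also gives $|f(x)-f(y)|^2\lesssim2^{-i-t}\Phi(t)$.

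Split the integral in (5.8) into the parts over $O_t\setminus O_{t+T}$ and $O_{t+T}$. Using (5.6) and (5.7), we find a number $M$, with $1\le M\lesssim1$ and independent of $t$ and $T$, such that

$$\Phi(t)\le\big(\Phi(t)-\Phi(t+T)\big)^{1/2}\big(M\Phi(t)\big)^{1/2}+(M/T)^{1/2}\Phi(t)+\big(M2^{-i-t}\Phi(t)\big)^{1/2}.$$

Take $T=\max(4M,2t_0)$ and absorb the middle term. We obtain

$$\Phi(t+T)\le\Big(1-\frac1{8M}\Big)\Phi(t)+2^{-i-t}.$$

Starting from (5.4) and iterating, we get $\Phi(t)\lesssim2^{-i}e^{-2\varepsilon t}$ with $\varepsilon=1/(16MT)$. Consequently

$$\int_\Omega\omega\,e^{\varepsilon N_i}\,d\Gamma(g)\lesssim2^{-i}.$$

Now (5.2) follows from (5.3) by the Cauchy–Schwarz inequality. $\Box$

**Theorem 5.3.** *If $K$ is of type B, then (2.6) holds.*

*Proof.* Let $u\in\mathcal F_\Omega$ and $0<\delta<1$. Take the Whitney cover of $K$ given by

$$\eta=\frac1{20},\qquad\rho=\frac1{20}\max(\operatorname{dist}(\cdot,\Omega),\delta).$$

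This cover is finite. Choose $x_l\in\Omega\cap B(z_l,40r_l)$, and put $v_\delta=\sum_lu(x_l)\chi_l\in\mathcal F$. By (5.1),

$$\mathcal E(v_\delta)\le C\sum_l\frac{\operatorname{osc}(u,\Omega\cap B(z_l,100r_l))^2}{r_l}. \tag{5.9}$$

The indices with $\operatorname{dist}(z_l,\Omega)\le\delta$ all have $r_l=\delta/20$. By (2.5) and doubling, they contribute $\lesssim\mathcal E_\Omega(u)$ to (5.9).

Each of the other centers $z_l$ lies in some $Y_i$, and then $2^{-i}\le20r_l<2^{-i+1}$. For fixed $i$ these centers are $2^{-i}/80$-separated, so

$$\sum_{z_l\in Y_i}\omega_{z_l,i}\le a_i\sum_{z_l\in Y_i}\exp\big(-2^iR(z_l,\cdot)/\lambda\big)\lesssim a_i.$$

By Theorem 5.2, the contribution of these indices to (5.9) is

$$\lesssim\int_\Omega\sum_{i\ge0}a_ie^{-\varepsilon N_i}\,d\Gamma(u).$$

At any point, either all $N_i$ are infinite and the integrand vanishes, or the intervals $[N_i,N_i+a_i]$ have disjoint interiors and length at most $1$. In the second case

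$$\sum_{i\ge0}a_ie^{-\varepsilon N_i}\le e^\varepsilon\int_0^\infty e^{-\varepsilon s}\,ds\lesssim1.$$

Thus $\mathcal E(v_\delta)\lesssim\mathcal E_\Omega(u)$, uniformly in $\delta$.

If $2B_l$ meets $\Omega$, then $r_l=\delta/20$. So $|v_\delta-u|^2\lesssim\delta\,\mathcal E_\Omega(u)$ on $\Omega$. A uniform limit of the $v_\delta$ along a sequence $\delta\to0$ is therefore an extension of $u$ with the required energy. $\Box$

This completes the proof of Theorem 2.2. Planarity entered this section only through Theorem 4.1, so Theorem 2.2 holds for any space satisfying the standing assumptions of Section 2 whose dipoles satisfy (4.1). That condition fails on the Vicsek set, where dipoles are constant on side branches, although Section 3 shows that the theorem is true there. This suggests the following question.

**Problem 5.4.** *Does Theorem 2.2 hold for every strongly local resistance form whose resistance metric is compact, connected and doubling?*
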